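# Secondary intersection numbers of 2-spheres in closed 4-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Schneiderman's realization problem for secondary intersection invariants in closed 4-manifolds. The manifold $(S^2\times T^2)\,\#\,2(S^2\times S^2)$ contains 2-spheres $f$ whose Kervaire–Milnor invariant vanishes and whose invariant $\tau(f)$ has infinite order.

We then determine in which closed 4-manifolds $X$ the obstruction to making three 2-spheres disjoint can be nonzero. It vanishes in all stabilizations of $X$ if and only if cap product with the fundamental class, $H^2(\pi_1X;M)\to H_2(\pi_1X;M)$, is injective for every module $M$. For any number of spheres in a closed simply connected 4-manifold, we compute the secondary obstruction from the intersection form.

## 1. Introduction

Two maps of the 2-sphere into a 4-manifold $X$ can be made disjoint by a homotopy as soon as Wall's intersection number $\lambda(f_1,f_2)\in\mathbb Z[\pi_1X]$ vanishes [Kob], [ST2, §1.1]. For three maps there is a further obstruction $\lambda(f_1,f_2,f_3)$, which counts intersections between the spheres and their Whitney disks. It is due to Matsumoto [Ma] when $X$ is simply connected (see also [Y]), and to Schneiderman and Teichner [ST1] in general. For a single sphere with self-intersection number $\mu(f)=0$, the same count gives an invariant $\tau(f)$. Forgetting the group elements in $\tau(f)$ leaves the Kervaire–Milnor invariant $\operatorname{km}(f)$.

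In manifolds with boundary these invariants are easily realized by attaching handles along links. Closed manifolds are harder. The invariants are defined only modulo intersections with other spheres, and Poincaré duality tends to supply enough spheres to make them trivial. Schneiderman pointed out that no closed example was known in which $\tau(f)$ depends on its group elements, and he posed the problem of finding one [Sch, Open Problem 3.6]. As a possibly harder version, he asked for an example with $\operatorname{km}(f)=0$ and $\tau(f)\neq0$. Our first result provides both.

**Theorem 1.**

(a) *The manifold $(S^2\times T^2)\,\#\,2(S^2\times S^2)$ contains infinitely many homotopy classes of 2-spheres $f$ such that $\mu(f)=0$, $\operatorname{km}(f)=0$, and $\tau(f)$ has infinite order.*

(b) *Every compact spin 4-manifold $X_0$ with nonempty boundary and torsion-free fundamental group embeds in a closed 4-manifold $X$ with the following property. For each sphere $f$ in $X_0$ with $\mu(f)=0$, the inclusion induces a split injection between the target groups of $\tau(f)$.*

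For instance, all the values realized with boundary in [ST1, §4], which form an infinitely generated group, occur in closed manifolds. Part (b) uses Davis's reflection trick [Da]. That trick was used in [DHHRS] to carry genus obstructions from bounded to closed 4-manifolds.

Schneiderman also asked what global information the group elements carry [Sch, Question 3.7]. For the triple invariant we can say exactly which manifolds support nonzero values. A *stabilization* of $X$ is a connected sum of $X$ with finitely many, possibly no, copies of $S^1\times S^3$ and $S^2\times S^2$. Write $\pi=\pi_1X$, and let $c\colon X\to B\pi$ classify the universal cover.

**Theorem 2.** *For a closed 4-manifold $X$ the following are equivalent.*

(i) *In every stabilization of $X$, any three 2-spheres with $\lambda(f_i,f_j)=0$ for $i\ne j$ are homotopic to maps with disjoint images.*

(ii) *For every $\mathbb Z\pi$-module $M$, the following map is injective:*
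$$\kappa_M\colon H^2(\pi;M)\to H_2(\pi;M),\qquad a\mapsto a\cap c_*[X].$$

*If $\pi_2X$ is finitely generated over $\mathbb Z\pi$, these are also equivalent to:*

(iii) *$\pi_2X$ is projective and the form $\lambda$ on it is nonsingular.*

For example, (i) holds for every aspherical $X$, by Poincaré duality. Condition (iii) has been studied for its own sake in [Hi] and [N]. It is shown in [N] that, for projective $\pi_2X$, nonsingularity of $\lambda$ is equivalent to the vanishing of the $k$-invariant.

**Corollary 3.** *A finitely presented group $\pi$ is free if and only if* (i) *holds for all closed 4-manifolds with fundamental group $\pi$. If $\pi_1X$ is finite and nontrivial, then* (i) *fails already in some $X\,\#\,n(S^2\times S^2)$.*

**Remark 1.** When (ii) fails, our general construction uses copies of $S^1\times S^3$. Section 4 gives cases where they are unnecessary. We do not know whether they can always be omitted.

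With more than three spheres a second phenomenon appears, even for $\pi=1$. Schneiderman and Teichner defined an invariant $\lambda_1(f_1,\dots,f_m)$ for spheres with pairwise vanishing intersection numbers. They proved that it vanishes exactly when the spheres can be made pairwise disjoint in some $X\,\#\,k(S^2\times S^2)$ [ST2, Theorem 2]. We compute it in the closed simply connected case. Call $x\in(\mathbb Z/n)^m$ a *relation* if $\sum x_if_i=0$ in $H_2(X;\mathbb Z/n)$.

**Theorem 4.** *Let $X$ be closed and simply connected, let $f_i\cdot f_j=0$ for $i\neq j$, and put $e_i=f_i\cdot f_i$. Then $\lambda_1(f_1,\dots,f_m)$ is determined by its values on triples of relations, and these values are*
$$\lambda_1(x,y,z)=\sum_{i=1}^m\binom{e_i}{2}x_iy_iz_i\ \in\ \mathbb Z/n .$$
*Hence the $f_i$ can be made pairwise disjoint in some $X\,\#\,k(S^2\times S^2)$ if and only if all these sums vanish, for all $n$.*

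These sums can be nonzero. The seven lines of the Fano plane give classes in $\mathbb{CP}^2\,\#\,7\overline{\mathbb{CP}}{}^2$ that cannot be represented by disjoint continuous maps of spheres. Ruberman and Starkston [RS] had shown that the Fano plane has no realization by locally flat spheres.

The relation between secondary intersections and cup or Massey products on a boundary goes back to [Ma] and [Koj]. See [FK] and [Ni] for recent versions with finite coefficients. We apply it to the exterior of the spheres, using twisted coefficients for Theorem 2.

All 4-manifolds are connected, oriented and smooth. Theorems 2 and 4 also hold for topological manifolds, since these are smoothable away from a point [FQ, §8.2] and our geometric constructions miss that point.

## 2. Preliminaries

We use finger moves, Whitney moves, boundary twists and pushing down as in [FQ, Chapter 1]. Spheres are generic immersions equipped with whiskers, and we often identify them with their images.

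The group $\pi$ acts on the universal cover $\widetilde X$ from the left, and $\pi_2X=H_2\widetilde X$. Modules are left $\mathbb Z\pi$-modules. Tensor products are taken over $\mathbb Z$ with the diagonal action, and a subscript $\pi$ denotes coinvariants. Wall's form is $\lambda(A,B)=\sum_{g\in\pi}(A\cdot gB)\,g$, so that $\lambda(xA,yB)=x\,\lambda(A,B)\,\bar y$.

**Spherical classes.** For any connected complex $X$ and any module $M$ there are the Hopf exact sequences
$$0\to H^2(\pi;M)\to H^2(X;M)\to \operatorname{Hom}_\pi(\pi_2X,M),\tag{1}$$
$$(\pi_2X\otimes M)_\pi\to H_2(X;M)\to H_2(\pi;M)\to0.\tag{2}$$
Classes in the image of the first map of (2) are called *spherical*. If $X$ is a closed 4-manifold, the Poincaré dual of $\sum_i g_i\otimes m_i$ takes the following value on a generic 2-chain $D$ in $\widetilde X$:
$$\sum_i\sum_{h\in\pi}(D\cdot hg_i)\,hm_i .\tag{3}$$
Call a spherical class *radical* if its dual vanishes on $\pi_2X$. Since $\kappa_M(a)=c_*(c^*a\cap[X])$, the sequences (1) and (2) show that $a\mapsto c^*a\cap[X]$ identifies $\ker\kappa_M$ with the group of radical classes. So condition (ii) says that *all radical classes are zero*.

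**Linking numbers.** For a sphere $f$, let $P_f$ be the free abelian group on the lifts of $f$ to $\widetilde X$. It is a free $\mathbb Z\pi$-module on the lift $\alpha$ determined by the whisker. For a 2-chain $D$ in $\widetilde X$ whose boundary misses all lifts, put
$$\ell_f(D)=\sum_{\text{lifts }\beta}(D\cdot\beta)\,\beta\in P_f,\qquad M_f=P_f/\ell_f(\pi_2X).$$
Note that $\ell_f(A)=\lambda(A,f)\alpha$ for $A\in\pi_2X$. A loop $\gamma$ in $\widetilde X$ that misses all lifts has a well-defined linking number
$$\operatorname{lk}_f(\gamma)=\ell_f(D)\in M_f,\qquad\text{where }\partial D=\gamma.$$
The function $\ell_f$ also defines a Thom class $u_f\in H^2(X,X\setminus f;M_f)$. For closed $X$, its image in $H^2(X;M_f)$ is dual to $f\otimes\alpha$. This class is radical, by the definition of $M_f$. For $f=f_i$ we write $P_i,M_i,\alpha_i$, and so on.

**The invariants.** We recall the definitions of [ST1] in this notation. Suppose $\lambda(f_i,f_j)=0$ for $i\ne j$ in $\{1,2,3\}$. Pair the points of $f_i\cap f_j$, $i<j$, by Whitney disks $W$ with disjointly embedded boundaries. Orient $W$ so that its boundary runs along $f_i$ from the negative to the positive point.

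Let $x$ be an interior intersection of $W$ with the third sphere $f_k$. A lift of $W$ singles out lifts $\beta_1,\beta_2,\beta_3$ of the three spheres: two contain its boundary arcs and one contains the lift of $x$. Then
$$\lambda(f_1,f_2,f_3)=\sum_x\operatorname{sign}(ijk)\operatorname{sign}(x)\;\beta_1\otimes\beta_2\otimes\beta_3\ \in\ (M_1\otimes M_2\otimes M_3)_\pi .$$
By [ST1, Theorem 3], *this element depends only on the homotopy classes of the $f_i$, and it vanishes if and only if they are homotopic to maps with disjoint images.*

We need $\tau$ only when $\pi$ is torsion-free and $w_2$ vanishes on $\pi_2X$. Pair the double points of $f$ by framed Whitney disks with disjointly embedded boundaries, and choose a positive arc on each. An interior intersection $x$ with $f$ contributes $\operatorname{sign}(x)\,\beta_+\otimes\beta_-\otimes\beta$. Here $\beta_\pm$ contain the two arcs and $\beta$ contains $x$.

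The sum $\tau(f)$ lies in the quotient $T(f)$ of $(P_f\otimes P_f\otimes P_f)_\pi$ by antisymmetry in the three factors and by the relations
$$\beta\otimes\beta\otimes\beta'=\beta\otimes\beta'\otimes\beta',\qquad \beta\otimes\beta'\otimes\ell_f(A)=0\quad(A\in\pi_2X).$$
It is a homotopy invariant [ST1, Theorem 1 and §8]. The invariant $\operatorname{km}(f)$ is represented by the number of points $x$ modulo 2.

## 3. Linking numbers of Whitney circles

Suppose that $f_1$ is disjoint from $f_2\cup f_3$ and that $\lambda(f_2,f_3)=0$. Then only $f_2\cap f_3$ needs Whitney disks. Lift each such disk $W$ to a disk $\widetilde W$ with one arc on $\alpha_2$, and let $g_W\alpha_3$ be the lift containing the other arc. The definition becomes
$$\lambda(f_1,f_2,f_3)=\sum_W\operatorname{lk}_1(\partial\widetilde W)\otimes\alpha_2\otimes g_W\alpha_3.\tag{4}$$

We evaluate this sum in $V=X\setminus f_1$. Take the base point and the whiskers of $f_2,f_3$ in $V$. Put $G=\pi_1V$, and write $\gamma\mapsto[\gamma]$ for the surjection $G\to\pi$. On its kernel, $\operatorname{lk}_1$ is a homomorphism satisfying $\operatorname{lk}_1(\gamma r\gamma^{-1})=[\gamma]\operatorname{lk}_1(r)$.

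Choose a set-theoretic section $\sigma\colon\pi\to G$, and define an additive map
$$\Theta\colon\mathbb ZG\to M_1\otimes\mathbb Z\pi,\qquad\Theta(\gamma)=\operatorname{lk}_1\big(\gamma\,\sigma([\gamma])^{-1}\big)\otimes[\gamma].$$
If $[\gamma]=[\gamma']$, then
$$\Theta(\gamma-\gamma')=\operatorname{lk}_1(\gamma\gamma'^{-1})\otimes[\gamma].\tag{5}$$

**Lemma 5.** *Let $\lambda_V(f_2,f_3)\in\mathbb ZG$ be the intersection number in $V$. Then*
$$\sum_W\operatorname{lk}_1(\partial\widetilde W)\otimes g_W=\Theta\big(\lambda_V(f_2,f_3)\big).$$

*Proof.* Let $W$ pair the positive point $p$ with the negative point $q$, and let $\gamma_p,\gamma_q\in G$ be their group elements. Then $[\gamma_p]=[\gamma_q]=g_W$. The spheres are simply connected, so $\partial\widetilde W$ is homotopic in the preimage of $V$ to the lift of $\gamma_p\gamma_q^{-1}$. Now apply (5) and sum over $W$. ∎

The next result uses stabilization to turn relators of the fundamental group into Whitney circles.

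Let $Y$ be the 2-complex of a presentation $\langle x_1,\dots,x_n\mid r_1,\dots,r_k\rangle$, and let $\iota\colon Y\to X$ be any based map. Write $\partial_jr_l$ for the Fox derivatives [Fo], which satisfy
$$\sum_j(\partial_jr_l)(x_j-1)=r_l-1.$$
For a $\mathbb Z\pi$-module $M$, the group $H^2(Y;M)$ is the quotient of $M^k$ by the coboundaries $\big(\sum_j(\partial_jr_l)v_j\big)_l$, where $v_j\in M$.

**Proposition 6.** *Let $f_1$ be a sphere in $X$, let $\varphi\colon M_1\to M$ be a module homomorphism, and let $(c_l)\in M^k$ represent $\iota^*\varphi_*u_1$. Given $d_1,\dots,d_k\in\mathbb Z\pi$, put $\rho_j=\sum_ld_l\,\partial_jr_l$. Suppose that*
$$\sum_ld_lc_l\ \notin\ \sum_j\rho_jM .$$
*Then $X\,\#\,n(S^2\times S^2)$ contains spheres $f_2,f_3$ such that $\lambda(f_i,f_j)=0$ for $i\neq j$ and $\lambda(f_1,f_2,f_3)\ne0$.*

*Proof.* Move the 1-skeleton of $Y$ off $f_1$, and form the connected sums away from $f_1$ and $\iota(Y)$. This does not change $M_1$. Let $V$ be the complement of $f_1$ in the new manifold. It contains the standard spheres $a_j,b_j$ of the new summands, with $\lambda_V(a_i,b_j)=\delta_{ij}$.

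The words $x_j$ and $r_l$ define elements of $G=\pi_1V$. Choose lifts $\tilde d_l\in\mathbb ZG$ of the $d_l$, and put $\tilde\rho_j=\sum_l\tilde d_l\,\partial_jr_l\in\mathbb ZG$. Choose spheres in $V$ representing
$$f_2=\sum_j\tilde\rho_j\,a_j,\qquad f_3=\sum_j(x_j^{-1}-1)\,b_j .$$
Fox's formula gives
$$\lambda_V(f_2,f_3)=\sum_j\tilde\rho_j(x_j-1)=\sum_l\tilde d_l(r_l-1).$$
This maps to zero in $\mathbb Z\pi$, so all three pairwise intersection numbers vanish.

We claim that there is a well-defined homomorphism
$$(M_1\otimes M_2\otimes M_3)_\pi\to M\Big/\sum_j\rho_jM,\qquad m\otimes g\alpha_2\otimes g'\alpha_3\mapsto g^{-1}\varphi(m).$$
The formula is invariant under the diagonal action. It kills $\ell_3(A)$ in the third factor, because $\lambda(A,f_3)=\sum_j\lambda(A,b_j)(x_j-1)$ has augmentation zero. In the second factor, $\ell_2(A)$ is a sum of terms $y\bar\rho_j\alpha_2$, and such a term contributes an element of $\rho_j\bar yM$. This proves the claim.

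By (4), Lemma 5 and (5), the homomorphism sends $\lambda(f_1,f_2,f_3)$ to $\sum_ld_l\,\varphi(\operatorname{lk}_1r_l)$. The cochain $(\varphi(\operatorname{lk}_1r_l))_l$ represents $\iota^*\varphi_*u_1$, so it differs from $(c_l)$ by a coboundary. The image of $\lambda(f_1,f_2,f_3)$ is therefore the class of $\sum_ld_lc_l$, which is nonzero. ∎

## 4. Examples

**The torus.** Take $X=S^2\times T^2$, $f_1=S^2\times\mathrm{pt}$ and $Y=\mathrm{pt}\times T^2$. The sphere $f_1$ generates $\pi_2X$ and has vanishing intersection number with itself, so $M_1=P_1$.

Let $\varphi\colon P_1\to\mathbb Z$ be the augmentation and take $d_1=1$. Then $c_1=\pm1$, while the Fox derivatives of a commutator act trivially on $\mathbb Z$. Proposition 6 gives three spheres in $(S^2\times T^2)\,\#\,2(S^2\times S^2)$ whose triple invariant maps to $\pm1\in\mathbb Z$.

**Finite covers.** The following criterion also avoids copies of $S^1\times S^3$.

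**Proposition 7.** *Let $X$ be closed and $p$ a prime. Suppose that a finite cover $X_H=H\backslash\widetilde X$ contains a sphere $S$ that is nonzero in $H_2(X_H;\mathbb F_p)$ and has zero intersection number mod $p$ with every sphere in $X_H$. Then* (i) *fails in some $X\,\#\,n(S^2\times S^2)$.*

*Proof.* Let $f_1$ be the projection of $S$ to $X$, with $\alpha_1$ a lift of $S$. Put $M=\mathbb F_p[\pi/H]$ and $\varphi(g\alpha_1)=gH$. Let $\eta\colon M\to\mathbb F_p$ be the coefficient of the coset $H$.

For a 2-chain $D$ in $\widetilde X$, the element $\eta\varphi\ell_1(D)$ is the mod $p$ intersection number of its image in $X_H$ with $S$. This vanishes on $\pi_2X$. By equivariance $\varphi\ell_1$ vanishes on $\pi_2X$, so $\varphi$ descends to $M_1$.

Let $Y\to X$ be a presentation complex for $\pi$, with corresponding cover $Y_H$. By duality, $S$ has nonzero intersection with some class in $H_2(X_H;\mathbb F_p)$. By (2) we may take this class to come from $Y_H$. Represent it by the image of $\sum_ld_lD_l$, where the $D_l$ are the lifted 2-cells of $Y$ and $d_l\in\mathbb Z\pi$.

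With $c_l=\varphi\ell_1(D_l)$, we get $\eta(\sum d_lc_l)\neq0$. The cycle condition says that every $\rho_j$ maps to zero in $\mathbb F_p[H\backslash\pi]$. Since $\eta(gm)$ depends only on $Hg$ and $m$, it follows that $\eta(\rho_jM)=0$. So Proposition 6 applies. ∎

**The Fano plane.** Let $h,E_q$ be the standard basis of $H_2(\mathbb{CP}^2\,\#\,7\overline{\mathbb{CP}}{}^2)$, where $q$ runs over the points of the Fano plane. For each line $L$ put
$$f_L=h-\sum_{q\in L}E_q .$$
These seven classes are pairwise orthogonal and have square $-2$. Any six of them are represented by disjoint embedded spheres. To see this, take the six complex lines through pairs of four general points in $\mathbb{CP}^2$ and blow up their seven intersection points.

For each point $q$, the four lines missing $q$ form a relation mod 2, since every other point lies on exactly two of them. Exactly one line misses all of three given non-collinear points. For the corresponding three relations, the sum in Theorem 4 is $\binom{-2}{2}=3\equiv1$. So the seven classes cannot be represented by disjoint maps of spheres, even after adding copies of $S^2\times S^2$.

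## 5. Proof of Theorem 1

**Part (a).** Let $X=(S^2\times T^2)\,\#\,2(S^2\times S^2)$ and $f_1=S^2\times\mathrm{pt}$. The group $G=\pi_1(X\setminus f_1)$ is free on generators $s,t$, and $\pi=\mathbb Z^2$ is its abelianization. In $V=X\setminus f_1$ consider
$$f_2=(s^3-1)a_1+(t-1)a_2,\qquad f_3=s^{-1}(t^{-1}-1)b_1-s^{-1}(s^{-3}-1)b_2,$$
where $a_j,b_j$ are the standard spheres of the two summands. Each of $f_2,f_3$ is represented by an embedded sphere, obtained by tubing together disjoint parallel copies of standard spheres. We have
$$\lambda_V(f_2,f_3)=(s^3-1)(t-1)s-(t-1)(s^3-1)s=s^3ts-ts^4,$$
which vanishes in $\mathbb Z\pi$.

For $k\in\mathbb Z$, form a sphere $F_k$ in the class $f_2+f_3+kf_1$. To do so, tube together $f_2$, $f_3$ and $|k|$ suitably oriented parallel copies of $f_1$ along their whiskers. The double points of $F_k$ are the points of $f_2\cap f_3$, so $\mu(F_k)=0$.

Choose framed Whitney disks $W$ for $F_0$, with positive arcs on $f_2$. The additional tubes of $F_k$ may be assumed to miss them. The same disks then compute $\tau(F_k)$, and the only new intersections are those with the copies of $f_1$.

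Identify $P_{F_k}$ with $\mathbb Z\pi$, and let $\chi\colon\mathbb Z\pi\to\mathbb Z[s]/(s^3-1)$ be the ring homomorphism with $\chi(s)=s$ and $\chi(t)=1$. Define
$$\delta(\beta\otimes\beta'\otimes\beta'')=\chi\beta\wedge\chi\beta'\wedge\chi\beta''\ \in\ \textstyle\bigwedge^3\big(\mathbb Z[s]/(s^3-1)\big)\cong\mathbb Z .$$
The group $\pi$ permutes the basis $1,s,s^2$ by even permutations, so $\delta$ is invariant under $\pi$. It is alternating, so it respects antisymmetry and the first relation of $T(F_k)$.

Moreover $\lambda(A,f_1)=0$ for all $A\in\pi_2X$, and the coefficients of $f_2$ and $f_3$ lie in the ideal $(s^3-1,t-1)$. This ideal is preserved by the involution, so $\chi\lambda(A,F_k)=0$. Thus $\delta$ defines a homomorphism $T(F_k)\to\mathbb Z$.

By Lemma 5,
$$\sum_W\operatorname{lk}_1(\partial\widetilde W)\otimes g_W=\operatorname{lk}_1(s^3ts^{-3}t^{-1})\otimes s^4t.$$
The loop $s^3ts^{-3}t^{-1}$ bounds a $3\times1$ rectangle in the universal cover of $T^2$. This rectangle meets three consecutive lifts of $f_1$, all with the same sign. Hence $\chi$ takes the linking number to $\pm(1+s+s^2)$, and
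$$\delta\tau(F_k)-\delta\tau(F_0)=\pm k\;1\wedge s\wedge(1+s+s^2)=\pm k\;1\wedge s\wedge s^2 .$$
So $\tau(F_k)$ has infinite order for all but at most one $k$.

Applying the augmentation in place of $\chi$ shows that the total number of intersections of the disks with $f_1$ is odd. So $\operatorname{km}(F_k)=0$ for all $k$ of one parity. The classes $F_k\in\pi_2X$ are distinct, which proves (a).

**Part (b).** We use the following form of the reflection trick [Da]. Give $\partial X_0$ a flag triangulation, and let $\Gamma$ be the associated right-angled Coxeter group. Reflecting $X_0$ in the dual cells of the vertices produces a PL, hence smooth, 4-manifold $U$. The group $\Gamma$ acts properly on $U$ with strict fundamental domain $X_0$. The translates of $X_0$, called chambers, can be ordered so that each one after the first meets the union of its predecessors in a 3-ball in its boundary.

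The commutator subgroup $\Gamma'$ is torsion-free, has finite index and preserves orientation. So $X=U/\Gamma'$ is a closed oriented manifold containing $X_0$, and the quotient map $U\to U/\Gamma=X_0$ induces a retraction $r\colon X\to X_0$.

By van Kampen's theorem, $\pi_1U$ is a free product of copies of $\pi_1X_0$. Hence $\pi_1X$ is torsion-free. By Mayer–Vietoris in the universal cover, $\pi_2X$ is generated as a module by spheres lying in the interiors of chambers. In particular $w_2$ vanishes on $\pi_2X$.

Let $f$ be a sphere in $X_0$ with $\mu(f)=0$. If $A$ lies in another chamber of $X$, then $\ell_f(A)=0$. If $A$ lies in $X_0$, then $\ell_f(A)$ is the image of the corresponding element for $X_0$. So the submodule $\ell_f(\pi_2X)$ is generated by $\ell_f(\pi_2X_0)$.

It follows that both the inclusion and $r_*\colon\pi_1X\to\pi_1X_0$ induce homomorphisms between the two groups $T(f)$, and their composite is the identity on the group for $X_0$. Whitney disks in $X_0$ compute $\tau(f)$ in both manifolds. ∎

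## 6. Proof of Theorem 2

**(ii) implies (i).** Condition (ii) is inherited by stabilizations. Indeed, taking the free product of $\pi$ with a free group changes neither $H^2$ nor $H_2$, and the new fundamental class is the image of $c_*[X]$. So it suffices to treat three spheres in $X$ itself.

First make $f_1$ disjoint from $f_2\cup f_3$, as follows. Pair the points of $f_1\cap(f_2\cup f_3)$ by framed, disjointly embedded Whitney disks, whose interiors may meet the spheres. Push $f_1$ off each disk across the arc on $f_1$, and push $f_2\cup f_3$ off it across the other arc. This creates no new intersections between $f_1$ and $f_2\cup f_3$. Then perform the Whitney moves.

By (ii), the radical classes $f_i\otimes\alpha_i\in H_2(X;M_i)$ are zero. So each Thom class $u_i$ is the coboundary of a class $b_i\in H^1(X\setminus f_i;M_i)$. On loops in $\widetilde X$, the class $b_i$ is given by $\operatorname{lk}_i$.

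Let $N_1$ and $N$ be disjoint regular neighborhoods of $f_1$ and $f_2\cup f_3$. The product $b_1b_2b_3$ is defined on their exterior, which is compact. Hence
$$\langle b_1b_2b_3,[\partial N_1]\rangle+\langle b_1b_2b_3,[\partial N]\rangle=0\quad\text{in }(M_1\otimes M_2\otimes M_3)_\pi.\tag{6}$$

The class $b_2b_3$ extends over $N_1$, and $u_1$ is dual in $N_1$ to $f_1\otimes\alpha_1$. So the first term of (6) equals $\pm\,\alpha_1\otimes\langle f_1^*(b_2b_3),[S^2]\rangle$. It vanishes because $S^2$ has no first cohomology.

The class $b_1$ extends over $N$. So the second term equals $\pm\langle b_1,\zeta\rangle$, where $\zeta\in H_1(N;M_2\otimes M_3)$ is the image of the Poincaré dual of $b_2b_3$ in $\partial N$.

To compute $\zeta$, note that $N$ retracts to $S^2\sqcup S^2$ with finitely many pairs of points identified. A first homology class of $N$, with any local coefficients, is therefore determined by its *flux* at the double points. The flux at $p$ is the net coefficient with which a representing cycle passes from one sheet to the other at $p$. For a cycle in $\partial N$, it is the intersection number with the Clifford torus $T_p\subset\partial N$. Thus, up to a universal sign, the flux of $\zeta$ at $p$ is $\langle b_2b_3,[T_p]\rangle$. There are two cases.

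- If $p$ is a self-intersection of $f_2$ or of $f_3$, then one of $b_2,b_3$ extends over a ball containing $T_p$. The flux is zero.
- If $p\in f_2\cap f_3$, lift $p$ to an intersection of lifts $\beta_2$ and $\beta_3$. The torus $T_p$ is the product of their meridians. Co-oriented from $f_2$ to $f_3$, it has $\operatorname{sign}(p)$ times the product orientation, up to a universal sign. The flux is then $\operatorname{sign}(p)\,\beta_2\otimes\beta_3$, up to that sign.

These are the fluxes of $\sum_W\partial\widetilde W\otimes\alpha_2\otimes g_W\alpha_3$, where the sum is over Whitney disks pairing $f_2\cap f_3$. So $\zeta$ is represented by this cycle, up to sign. By (4), the second term of (6) equals $\pm\lambda(f_1,f_2,f_3)$. Hence $\lambda(f_1,f_2,f_3)=0$, and the spheres can be made disjoint by [ST1, Theorem 3].

**(i) implies (ii).** Suppose that $0\neq a\in\ker\kappa_M$. Then $c^*a$ is dual to a radical class $\sum_{i=1}^sg_i\otimes m_i$. Let $\iota\colon Y\to X$ be a presentation complex for $\pi$, with generators $x_1,\dots,x_n$ and relators $r_1,\dots,r_k$. By (1) for $Y$, the class $\iota^*c^*a$ is represented by a cochain $(c_l)\in M^k$ that is not a coboundary.

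We use additional free generators to combine the $g_i$ into one sphere and the relators into one equation. Let $X'=X\,\#\,(k+s)(S^1\times S^3)$. Its fundamental group $\pi'$ is the free product of $\pi$ with the free group on $y_1,\dots,y_k,z_1,\dots,z_s$.

Make $M'=M\oplus M^k\oplus\mathbb Z$ into a $\pi'$-module as follows. The group $\pi$ acts on each summand, trivially on $\mathbb Z$. The new generators act by the automorphisms
$$y_l(v,w,\nu)=(v,\;w+\epsilon_l(v),\;\nu),\qquad z_i(v,w,\nu)=(v+\nu m_i,\;w,\;\nu),$$
where $\epsilon_l\colon M\to M^k$ is the inclusion of the $l$-th summand. Identify $M$ with the first summand of $M'$, and put $m'=(0,0,1)$. Then $(z_i-1)m'=m_i$.

Let $f_1$ represent $\sum_i(z_i^{-1}-1)g_i$, and define $\varphi\colon P_1\to M'$ by $\varphi(\alpha_1)=m'$. The cocycle $\varphi\ell_1$ is dual to
$$f_1\otimes m'=\sum_ig_i\otimes(z_i-1)m'=\sum_ig_i\otimes m_i\ \in H_2(X';M').$$
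Consider a chain in the base copy of the punctured $\widetilde X$ inside $\widetilde X'$. In formula (3) for this chain, only elements $h\in\pi$ contribute. So the dual class restricts to $c^*a$ on the punctured $X$.

In particular, $\varphi\ell_1$ vanishes on $\pi_2X$, which generates $\pi_2X'$ as a module. Therefore $\varphi$ descends to $M_1$, and $(c_l)$ represents $\iota^*\varphi_*u_1$.

Now take $d_l=y_l-1$. For $v_j\in M$ and arbitrary $w_j,\nu_j$ we have
$$\sum_ld_lc_l=\big(0,(c_l)_l,0\big),\qquad\sum_j\rho_j\,(v_j,w_j,\nu_j)=\Big(0,\Big(\sum_j(\partial_jr_l)v_j\Big)_l,0\Big).$$
These are never equal, because $(c_l)$ is not a coboundary. By Proposition 6, condition (i) fails in $X'\,\#\,n(S^2\times S^2)$.

**Equivalence with (iii).** Suppose that $\Pi=\pi_2X$ is finitely generated. Formula (3) gives a natural map
$$\lambda_M\colon(\Pi\otimes M)_\pi\to\operatorname{Hom}_\pi(\Pi,M),$$
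and the radical classes form the image of its kernel. If (iii) holds, then $\lambda_M$ is an isomorphism, so (ii) holds.

Conversely, assume (ii), and let $g_1,\dots,g_k$ generate $\Pi$. Define $\ell\colon\Pi\to(\mathbb Z\pi)^k$ by $\ell(A)=(\lambda(A,g_i))_i$. It is injective, by (ii) with $M=\mathbb Z\pi$. It is also the restriction to $\Pi$ of a class $u\in H^2(X;(\mathbb Z\pi)^k)$ with spherical dual.

Modulo $\ell(\Pi)$, this dual becomes radical and hence zero. So $u$ lifts to a class in $H^2(X;\Pi)$ that restricts to the identity of $\Pi$. Let $C_*$ be the cellular chain complex of $\widetilde X$ for a finite CW structure on $X$. A cocycle representing the lifted class is a retraction $C_2/\partial C_3\to\Pi$.

It follows that $\Pi$ is finitely presented, and that $(\Pi\otimes M)_\pi\to H_2(X;M)$ is injective for every $M$. Together with (ii), this shows that every $\lambda_M$ is injective. Since $\operatorname{Hom}_\pi(\Pi,-)$ preserves injections, so does $(\Pi\otimes-)_\pi$. Thus $\Pi$ is flat and finitely presented, hence projective.

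The map $\lambda_M$ is now the adjoint $\Pi\to\Pi^*$ of $\lambda$, tensored with $M$. Its injectivity for all $M$ means that the cokernel of the adjoint is flat, hence projective. So the adjoint is split injective. As $\lambda$ is hermitian, the adjoint is its own dual, so it is also surjective. ∎

*Proof of Corollary 3.* If $\pi$ is free, then $H^2(\pi;M)=0$ for all $M$, so (ii) holds. If $\pi$ is not free, then $H^2(\pi;M)\neq0$ for some $M$, by the Stallings–Swan theorem that groups of cohomological dimension at most one are free [St], [Sw]. Let $X$ be the boundary of an oriented 5-dimensional thickening of a presentation complex for $\pi$. Then $\pi_1X=\pi$ and $c_*[X]=0$, so (ii) fails.

Finally, let $\pi_1X$ be finite and nontrivial, and choose a subgroup $H$ of prime order $p$. We have $H^2(H;\mathbb F_p)\neq0$ and $H_4(H;\mathbb Z)=0$. So $H_2(X_H;\mathbb F_p)$ contains a nonzero radical class. It is represented by a single sphere, and Proposition 7 applies. ∎

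## 7. Proof of Theorem 4

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\mathbb Z^m$, and put
$$C=\mathbb Z^m\Big/\Big\{\sum_i(A\cdot f_i)\,\varepsilon_i: A\in H_2X\Big\}.$$
The invariant $\lambda_1$ of [ST2] takes values in $\bigwedge^3C$. It is the sum of the terms $\operatorname{sign}(q)\,\varepsilon_i\wedge\varepsilon_j\wedge\varepsilon_k$, one for each interior intersection $q$ of a third sphere $f_k$ with a Whitney disk pairing points of $f_i\cap f_j$.

Since the intersection form is unimodular, the relations mod $n$ are exactly the homomorphisms $C\to\mathbb Z/n$. Three such homomorphisms evaluate on $\bigwedge^3C$ by the determinant. Writing $C$ as a sum of cyclic groups shows that these evaluations, over all $n$, detect every nonzero element. It remains to prove the formula.

We first simplify the Whitney disks.

1. Make the disks framed, embedded and pairwise disjoint, by boundary twists and pushing down.
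2. If a disk pairs points of $f_i\cap f_j$, push $f_i$ and $f_j$ off its interior. This creates only self-intersections of the spheres.
3. Split the disks by finger moves until each has at most one interior intersection with the spheres. Perform the Whitney move on those that have none.

Each remaining disk has a ball neighborhood $B$ that meets the spheres in three embedded disks. The boundaries of these disks form the Borromean rings in $\partial B$. See [Sch, §1] for splitting and for this local model.

Next, remove each self-intersection of a sphere by a connected sum with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$, replacing the two sheets by two fibers of the Hopf disk bundle. Choose the summand for which the two fibers meet the zero section with opposite signs. The homology class of the sphere is then unchanged. So are $e_i$, $C$ and the Whitney disks.

By duality, $H_1(X\setminus\bigcup f_i)=C$, with $\varepsilon_i$ represented by a meridian of $f_i$. So relations $x,y,z$ define classes $\hat x,\hat y,\hat z\in H^1(X\setminus\bigcup f_i;\mathbb Z/n)$.

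Delete the interiors of the balls $B$. Attach 0-framed 2-handles along the Borromean rings in each $\partial B$, and cap off the spheres with their cores. Zero surgery on the Borromean rings gives $T^3$, with the meridians as a basis of its first homology. We obtain a compact manifold with one boundary component $T^3$ for each ball. It contains $m$ disjoint embedded spheres with normal Euler numbers $e_i$.

Let $E$ be the exterior of these spheres. The classes $\hat x,\hat y,\hat z$ extend to $E$, because the longitudes of the Borromean rings are null-homologous in the link exterior. Therefore
$$\langle\hat x\hat y\hat z,[\partial E]\rangle=0.\tag{7}$$
The boundary of $E$ consists of the 3-tori and of circle bundles $L_i$ over $S^2$ with Euler numbers $\pm e_i$.

Consider the 3-torus belonging to a point $q$ with sheets $f_i,f_j,f_k$. It contributes to (7) the value of $\pm\operatorname{sign}(q)\,\varepsilon_i\wedge\varepsilon_j\wedge\varepsilon_k$ on $(x,y,z)$. The sign $\pm$ is the same for all $q$, for the following reason. Up to orientations there is only one local model. Reversing one sheet changes both $\operatorname{sign}(q)$ and the cup product by a sign, and reversing the ambient orientation changes neither. So the tori together contribute $\pm\lambda_1(x,y,z)$.

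If $e_i=0$, then $L_i=S^1\times S^2$ contributes zero. Otherwise $L_i$ is a lens space whose first homology $\mathbb Z/e_i$ is generated by the meridian. Let $u\in H^1(L_i;\mathbb Z/e_i)$ take the value 1 on the meridian. Then $\langle u^3,[L_i]\rangle$ is $e_i/2$ for even $e_i$ and $0$ for odd $e_i$ [Ha, Examples 3.9 and 3.41]. In both cases it equals $\binom{e_i}2$ modulo $e_i$.

The class $\hat x|_{L_i}$ is the image of $u$ under the coefficient map $\mathbb Z/e_i\to\mathbb Z/n$ sending $1$ to $x_i$, and similarly for $\hat y$ and $\hat z$. So $L_i$ contributes $\binom{e_i}2x_iy_iz_i$. This element has order at most two, so the remaining signs do not matter, and (7) gives the formula. The last assertion of the theorem follows from [ST2, Theorem 2]. ∎
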